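\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}

\title{Untwisting the relative THH diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Lawson: for a smooth algebra
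  and a bimodule that is perfect over the base, the Tate construction
  on Hochschild homology with coefficients in the $p$th tensor power
  of the bimodule is a base change of topological Hochschild homology.
  This theorem identifies the abutment of a spectral sequence of
  Lipshitz and Treumann.

  The original proof constructs a Tate diagonal for entire diagrams of
  tensor products. We replace that construction by one homotopy, which
  expresses that a generator of $C_p$ acts trivially on the Tate
  construction.
\end{abstract}

\section{Introduction}

\subsection*{Hochschild homology and Tate cohomology}

The aim of this paper is to simplify the proof of the main theorem of
\cite{lawson}. That theorem answers a question arising from Heegaard
Floer homology. For a differential graded algebra $A$ over $\mb F_2$
and a bimodule $M$, Lipshitz and Treumann \cite{lt} studied the Tate
spectral sequence for the rotation of the Hochschild complex of
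$M \otimes^L_A M$. They could identify its abutment only under a
formality hypothesis, and Lawson identified it in general.

Let $\mb F$ be a perfect field of characteristic $p$. By work of
B\"okstedt and Hesselholt--Madsen \cite{hm},
$\THH_*(\mb F) = \mb F[u]$ with $|u| = 2$, and the cyclotomic
Frobenius makes $\tH^{-*}(C_p;\mb F)$ into an $\mb F[u]$-algebra in
which $u$ is invertible. We write $M^{\otimes_A p}$ for the derived
tensor product of $p$ copies of $M$ over $A$.

\begin{thm}[Lawson]
  \label{thm:homological}
  Let $A$ be a homologically smooth differential graded algebra over
  $\mb F$, and let $M$ be a bimodule whose total homology is
  finite-dimensional. There is a convergent spectral sequence
  \[
    E_2 = \tH^*\bigl(C_p; \HH^{\mb F}_*(A; M^{\otimes_A p})\bigr)
    \Rightarrow \tH^*(C_p;\mb F) \otimes_{\mb F[u]} \THH_*(A;M).
  \]
\end{thm}

\begin{thm}[Lawson]
  \label{thm:torsionfree}
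  Assume in addition that $\THH_*(A;M)$ has no $u$-torsion. For $p=2$,
  this spectral sequence is the periodic extension of an ungraded one
  \[
    \tH^0\bigl(C_2; \HH^{\mb F}_*(A; M \otimes^L_A M)\bigr)
    \Rightarrow \HH^{\mb F}_*(A;M).
  \]
  For odd $p$ it is the periodic extension of a $\mb Z/2$-graded one,
  whose abutment is $\HH^{\mb F}_*(A;M) \otimes \mb F\{1,v\}$ with $v$
  of odd degree.
\end{thm}

\subsection*{Ring spectra}

Both results come from a statement about algebras over an arbitrary
commutative ring spectrum $k$. Fix a prime $p$. We regard $k^{tC_p}$
as a $\THH(k)$-algebra through the composite
\[
  \varphi\colon \THH(k) \to \THH(k)^{tC_p} \to k^{tC_p}
\]
of the cyclotomic Frobenius and the augmentation. A $k$-algebra $A$ is
\emph{smooth} if it lies in the thick subcategory of $k$-linear
$A$-bimodules generated by $A \otimes_k A$.

\begin{thm}[Lawson]
  \label{thm:main}
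  For every $k$-algebra $A$ and $k$-linear $A$-bimodule $M$, the group
  $C_p$ acts on $\THH(A;M^{\otimes_A p})$ and on
  $\THH^k(A;M^{\otimes_A p})$ by rotation, and there is a map of
  $k^{tC_p}$-modules
  \[
    D_{A,M}\colon k^{tC_p} \otimes_{\THH(k)} \THH(A;M) \to
    \THH^k(A;M^{\otimes_A p})^{tC_p},
  \]
  natural in $(A,M)$. It is an equivalence whenever $A$ is smooth and
  $M$ is perfect as a $k$-module.
\end{thm}

When $k$ is a perfect field and $M=A$, this is closely related to
Mathew's form of the noncommutative Cartier isomorphism \cite{mathew}.

\subsection*{Removing the twist}

The difficulty in Theorem~\ref{thm:main} is to construct the map and
make it linear over $\THH(k)$. One would like to apply the Tate
diagonal in each degree of the cyclic bar construction. One face map
of the target involves a cyclic permutation, however, and this has to
be reconciled coherently with all the other simplicial operators.
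Lawson starts from the theorem of Nikolaus and Scholze that the Tate
diagonal is functorial in finite free $C_p$-sets
\cite[III.3.8]{ns}. He then develops pushforward, shape, and unwinding
for diagrams in a symmetric monoidal envelope. The construction of the
Frobenius with coefficients by Krause, McCandless, and Nikolaus
\cite[\S6]{kmn} rests on the same functoriality theorem.

We use neither that theorem nor the theory built on it. Put
$B = A^{\otimes_k p}$ and $N = M^{\otimes_k p}$, and let $N_\sigma$ be
$N$ with its right $B$-action twisted by a generator $\sigma$ of
$C_p$. Our map is the composite
\begin{equation}
  \label{eq:outline}
  \begin{split}
    \THH(A;M) &\to \THH\bigl(B^{tC_p}; N^{tC_p}\bigr) \\
    &\simeq \THH\bigl(B^{tC_p}; (N_\sigma)^{tC_p}\bigr)
    \to \THH^k(B;N_\sigma)^{tC_p}.
  \end{split}
\end{equation}
The first arrow is $\THH$ of the ordinary Tate diagonal, and the last
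exists for any lax monoidal functor. The equivalence holds because
$\sigma$ induces the identity of the ring $B^{tC_p}$. Thus the twist
is removed from the bimodule before any simplicial object is formed,
and there are no simplicial coherences to supply.

The closest precedent for this idea is in the point-set theory of
orthogonal spectra. Angeltveit, Blumberg, Gerhardt, Hill, Lawson, and
Mandell \cite{norm} introduce the twisted cyclic bar construction of a
$C_n$-ring, and use the fact that a central element of a subgroup acts
as the identity on its geometric fixed points. See \cite{clmpz} for
coefficients in that setting and \cite{rezchikov} for recent relative
applications. Our contribution is to make this observation for the
Tate construction, where it needs no genuine equivariant theory or
cofibrancy conditions, and to show that it also accounts for the ring
map $\varphi$. Once the map exists, the thick subcategory argument of
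\S\ref{sec:smooth} and the deductions of \S\ref{sec:ss} follow Lawson.
We include full proofs and use no result from \cite{lawson}. We do not
treat his diagonal for more general diagrams, which the three theorems
do not need.

\section{Cyclic bar constructions}
\label{sec:bar}

We work with $\infty$-categories, and ``monoidal'' always means
``symmetric monoidal.'' Our monoidal categories have geometric
realizations, and their tensor products preserve these in each
variable. We give $\cC^{BC_p} = \Fun(BC_p,\cC)$ the pointwise tensor
product.

A \emph{pair} $(A,M)$ in $\cC$ is an associative algebra together with
a bimodule. We write $\THH^{\cC}(A;M)$ for the realization of the
cyclic bar construction $[n] \mapsto M \otimes A^{\otimes n}$. This is
$\THH$ for $\cC = \Sp$ and $\THH^k$ for $\cC = \LMod_k$. We recall
three standard features.

\subsection*{Functoriality}

A lax monoidal functor $F\colon \cC \to \dD$ sends pairs to pairs, and
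a lax monoidal transformation gives maps of pairs. The structure maps
$FM \otimes (FA)^{\otimes n} \to F(M \otimes A^{\otimes n})$ realize to
a natural map
\begin{equation}
  \label{eq:lax}
  c_F\colon \THH^{\dD}(FA;FM) \to F\bigl(\THH^{\cC}(A;M)\bigr).
\end{equation}
It is an equivalence if $F$ is strong monoidal and preserves
realizations.

\subsection*{Cyclic invariance}

Given algebras $A_i$ and $(A_{i-1},A_i)$-bimodules $M_i$ for
$i \in \mb Z/r$, there is an $r$-fold simplicial object
\begin{equation}
  \label{eq:multi}
  (n_1,\dots,n_r) \mapsto M_1 \otimes A_1^{\otimes n_1} \otimes \dots
  \otimes M_r \otimes A_r^{\otimes n_r}.
\end{equation}
Realizing it in all directions but the last gives the cyclic bar
construction of $A_r$ with coefficients in
$M_1 \otimes_{A_1} \dots \otimes_{A_{r-1}} M_r$. For $r=2$, the two
orders of realization give the Dennis--Waldhausen--Morita equivalence
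\begin{equation}
  \label{eq:dwm}
  \THH^{\cC}(A; X \otimes_{A'} Y) \simeq \THH^{\cC}(A'; Y \otimes_A X),
\end{equation}
natural in $(A,A',X,Y)$; compare \cite[\S6]{bm}.

\subsection*{Linearity}

Let $\mM$ be the category whose objects $(R,X)$ consist of a
commutative ring spectrum and a module over it. A morphism
$(R,X) \to (R',X')$ is a ring map together with an $R'$-linear map
$R' \otimes_R X \to X'$. This is a category of algebras over an
operad, so it is monoidal under the componentwise smash product, and
realizations are computed componentwise
\cite[\S\S3.2.3--3.2.4]{ha}. For the same reason, lax monoidal
functors and transformations between $\Sp$ and $\Sp^{BC_p}$ act
componentwise on $\mM$ and $\mM^{BC_p}$.

The functor $j\colon \LMod_k \to \mM$ given by $jV = (k,V)$ is lax
monoidal. For a pair in $\LMod_k$ we have
\[
  \THH^{\mM}(jA;jM) = \bigl(\THH(k), \THH(A;M)\bigr),
\]
which is the usual $\THH(k)$-module structure. We will obtain
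linearity of \eqref{eq:outline} simply by forming it in $\mM$.

\section{The Tate construction}
\label{sec:tate}

We use the following facts from \cite{ns}. Write $\mb T$ for the circle
group.
\begin{enumerate}
\item[(T1)] The functor $(-)^{tC_p}\colon \Sp^{BC_p} \to \Sp$ is exact
  and vanishes on induced objects. The space of lax monoidal
  structures on it, together with a lax monoidal refinement of
  $(-)^{hC_p} \to (-)^{tC_p}$, is contractible \cite[I.3.1, I.3.8]{ns}.
\item[(T2)] The Tate diagonal $X \to (X^{\otimes p})^{tC_p}$ is a lax
  monoidal transformation of functors $\Sp \to \Sp$
  \cite[III.3.1]{ns}.
\item[(T3)] For commutative $k$, the ring $\THH(k) = \mb T \otimes k$
  is the free commutative ring spectrum with $\mb T$-action on $k$.
  Its Frobenius is the equivariant ring map extending
  $k \to (k^{\otimes p})^{tC_p} \to \THH(k)^{tC_p}$, where the target
  has the residual action of $\mb T/C_p \cong \mb T$
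  \cite[IV.2.2, IV.2.3]{ns}.
\end{enumerate}
By (T3), $\varphi$ is the unique $\mb T$-equivariant ring map
$\THH(k) \to k^{tC_p}$ that extends the Tate-valued Frobenius
\[
  \phi\colon k \to (k^{\otimes p})^{tC_p} \to k^{tC_p}.
\]
We need (T3) only to recognize $\varphi$ when it appears.

The group $\mb T/C_p$ acts on $BC_p = E\mb T/C_p$. Going once around
this circle gives a loop $(f_s)_{0 \leq s \leq 1}$ in $\Aut(BC_p)$
based at the identity, under which each point traces out a generator
of $\pi_1 BC_p$. For $X \in \cC^{BC_p}$, transport along the family
$f_s^* X$ gives an equivariant automorphism
\[
  \sigma\colon X \to X,
\]
whose underlying map is the action of a generator of $C_p$. Since
$\sigma$ is defined by precomposition, it is a monoidal automorphism
of the identity functor, and it commutes with postcomposition by any
lax monoidal functor. If $X$ has trivial action, the family $f_s^*X$
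is constant and $\sigma$ is canonically the identity. Either direction
around the circle may be used for now; we choose one in
Proposition~\ref{prop:untwist}.

\begin{lem}
  \label{lem:homotopy}
  There is a homotopy $h\colon \sigma^{tC_p} \simeq \id$ of lax
  monoidal automorphisms of $(-)^{tC_p}$. On a commutative ring
  spectrum $k$ with trivial action, $h_k$ is the loop of ring
  automorphisms of $k^{tC_p}$ given by going once around the residual
  circle action.
\end{lem}

\begin{proof}
  The limit, colimit, and norm map of a local system depend only on
  the space $BC_p$ and not on a presentation of it
  \cite[\S I.1]{ns}. Hence there are natural equivalences
  $e_f\colon X^{tC_p} \to (f^*X)^{tC_p}$, forming a family over
  $f \in \Aut(BC_p)$, with $e_{\id} = \id$. By the contractibility in
  (T1), this is a family of lax monoidal equivalences.

  Let $\sigma_s\colon f_s^* X \to f_1^* X = X$ be transport along the
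  remainder of the loop, so that $\sigma_0 = \sigma$ and
  $\sigma_1 = \id$. Then $s \mapsto \sigma_s^{tC_p} \circ e_{f_s}$ is
  the required homotopy. For a trivial action each $\sigma_s$ is the
  identity, and we are left with $s \mapsto e_{f_s}$. This is how the
  residual action is defined: it is induced by the action of
  $\mb T/C_p$ on the fiber $BC_p$ of $B\mb T \to B(\mb T/C_p)$.
\end{proof}

\section{Twisting}

\begin{defn}
  For a pair $(B,N)$ in $\LMod_k^{BC_p}$, let $N_\sigma$ be the
  bimodule obtained by restricting the right action along the algebra
  automorphism $\sigma\colon B \to B$. For a pair $(A,M)$ in $\LMod_k$,
  define
  \[
    W(A;M) = \THH^k\bigl(A^{\otimes_k p}; (M^{\otimes_k p})_\sigma\bigr)
    \in \LMod_k^{BC_p},
  \]
  where $C_p$ permutes the tensor factors cyclically.
\end{defn}

The bimodule $(M^{\otimes_k p})_\sigma$ is the twisted tensor power of
\cite{lawson}.

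\begin{prop}
  \label{prop:action}
  The $k$-module underlying $W(A;M)$ is naturally equivalent to
  $\THH^k(A;M^{\otimes_A p})$.
\end{prop}

\begin{proof}
  Number the tensor factors so that $\sigma$ moves factor $i+1$ to
  position $i$. Then the $(i+1)$st copy of $A$ acts on the right of
  the $i$th copy of $M$ and on the left of the $(i+1)$st. The cyclic
  bar construction defining $W(A;M)$ is therefore the diagonal of
  \eqref{eq:multi}, with $r=p$ and all $(A_i,M_i) = (A,M)$. A
  multisimplicial object and its diagonal have the same realization.
\end{proof}

This gives the rotation action on $\THH^k(A;M^{\otimes_A p})$. Taking
$k$ to be the sphere gives the one on $\THH(A;M^{\otimes_A p})$.

\section{Untwisting}

Put $R = k^{tC_p}$, and consider the lax monoidal functor
\[
  T\colon \LMod_k^{BC_p} \to \mM, \qquad
  TV = (jV)^{tC_p} = (R, V^{tC_p}).
\]

\begin{prop}
  \label{prop:untwist}
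  For a pair $(B,N)$ in $\LMod_k^{BC_p}$, there is a natural map
  \[
    \bigl(\THH(R), \THH(B^{tC_p};N^{tC_p})\bigr) \to
    \bigl(R, \THH^k(B;N_\sigma)^{tC_p}\bigr)
  \]
  in $\mM$. Its ring component is the map $a\colon \mb T \otimes R \to R$
  defined by the residual circle action.
\end{prop}

\begin{proof}
  The bimodule $T(N_\sigma)$ is $TN$ with its right action restricted
  along $T\sigma\colon TB \to TB$. Lemma~\ref{lem:homotopy} gives a
  natural homotopy of algebra maps $T\sigma \simeq \id$. We obtain a
  natural equivalence of $TB$-bimodules $TN \simeq T(N_\sigma)$, which
  is the identity on underlying objects. The desired map is
  \[
    \THH^{\mM}(TB;TN) \simeq \THH^{\mM}\bigl(TB;T(N_\sigma)\bigr)
    \xrightarrow{\;c_T\;} T\bigl(\THH^k(B;N_\sigma)\bigr).
  \]

  It remains to read off the ring component. In commutative ring
  spectra the tensor product is the coproduct. A bimodule over $R$ in
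  that category is thus a ring $R'$ with two maps
  $l,r\colon R \to R'$, and its Hochschild homology
  $R' \otimes_{R \otimes R} R$ is their coequalizer. A ring map out of
  it consists of a ring map $g$ out of $R'$ and a homotopy
  $gl \simeq gr$.

  The ring component of $T$ is constant at $R$. So both of our
  bimodules have $R'=R$ and $l=r=\id$, and $c_T$ is the augmentation,
  given by $g=\id$ and the constant homotopy. The equivalence
  $TN \simeq T(N_\sigma)$ leaves $R'$ and $l$ unchanged and applies the
  homotopy $h_k$ to $r$. The composite is therefore given by $g = \id$
  and the loop $h_k$, which goes once around the residual action.
  Reversing $(f_s)$ reverses this loop, and we choose the direction
  that matches the orientation of the circle in
  $\THH(R) = \mb T \otimes R$. The composite is then $a$.
\end{proof}

We can now construct the map of Theorem~\ref{thm:main}. Applying (T2)
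componentwise, and then the lax monoidal structure of $j$, gives a lax
monoidal transformation
\[
  jV \to \bigl((jV)^{\otimes p}\bigr)^{tC_p} \to T(V^{\otimes_k p})
\]
of functors $\LMod_k \to \mM$, with ring component $\phi$. For
$B = A^{\otimes_k p}$ and $N = M^{\otimes_k p}$, it gives a map of
pairs $(jA,jM) \to (TB,TN)$. Take $\THH^{\mM}$ and compose with
Proposition~\ref{prop:untwist} to get a natural map
\begin{equation}
  \label{eq:diagonal}
  \bigl(\THH(k),\THH(A;M)\bigr) \to \bigl(R, W(A;M)^{tC_p}\bigr)
\end{equation}
in $\mM$. Its ring component $a \circ \THH(\phi)$ is
$\mb T$-equivariant and restricts to $\phi$ on $k$, so it is
$\varphi$.

\begin{defn}
  \label{def:diagonal}
  The \emph{relative $\THH$ diagonal}
  \[
    D_{A,M}\colon k^{tC_p} \otimes_{\THH(k)} \THH(A;M) \to W(A;M)^{tC_p}
  \]
  is the module component of \eqref{eq:diagonal}.
\end{defn}

\begin{lem}
  \label{lem:unit}
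  The map $D_{k,k}$ is an equivalence.
\end{lem}

\begin{proof}
  Its source and target are free $R$-modules on the image of the unit
  under the inclusion of $0$-simplices. On $0$-simplices the module
  component of \eqref{eq:diagonal} is $\phi\colon k \to R$, which
  preserves the unit.
\end{proof}

\section{Smooth algebras}
\label{sec:smooth}

The source of $D_{A,M}$ is an exact functor of $M$. To see that the
target is too, we use the filtration argument of \cite[III.1.1]{ns}.

\begin{lem}
  \label{lem:exact}
  The functor $M \mapsto W(A;M)^{tC_p}$ on $k$-linear $A$-bimodules is
  exact.
\end{lem}

\begin{proof}
  It preserves zero. Let $M' \to M \to M''$ be a cofiber sequence, and
  refine it to a cofiber sequence of $\mb N$-filtered bimodules
  \[
    (M' \to M' \to \cdots) \longrightarrow
    (M' \to M \to M \to \cdots) \longrightarrow
    (0 \to M'' \to M'' \to \cdots),
  \]
  where $A$ has the constant filtration. Form $W$ in filtered
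  $k$-modules under Day convolution. The colimit and associated graded
  functors are strong monoidal and preserve colimits, so they commute
  with $W$. We obtain compatible equivariant filtrations of
  $W(A;M') \to W(A;M) \to W(A;M'')$, with associated graded
  \[
    W(A;M') \to W(A;M' \oplus M'') \to W(A;M'').
  \]
  Here $M'$ has weight $0$ and $M''$ has weight $1$, so the outer terms
  have weights $0$ and $p$.

  The weight $i$ part of the middle term is a sum over the $i$-element
  subsets of the $p$ tensor factors, namely those occupied by $M''$.
  It vanishes for $i>p$, so the filtrations are finite. The first map
  is an equivalence in weight $0$, and the second is an equivalence in
  weight $p$. For $0<i<p$, the group $C_p$ permutes the summands
  freely, so the weight $i$ part is induced and has zero Tate
  construction. Thus $(-)^{tC_p}$ gives a cofiber sequence in each
  weight, and hence on the whole.
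\end{proof}

\begin{prop}
  \label{prop:extended}
  Let $A$ be any $k$-algebra, and let $L$ be a left $A$-module that is
  perfect over $k$. Then $D_{A, L \otimes_k A}$ is an equivalence.
\end{prop}

\begin{proof}
  We claim that the map of pairs $(k,L) \to (A, L \otimes_k A)$ induces
  equivalences on the source and target of $D$. For the source, apply
  the naturality of \eqref{eq:dwm} in spectra to the map of quadruples
  $(k,k,L,k) \to (A,k,L,A)$. This identifies
  $\THH(k;L) \to \THH(A;L \otimes_k A)$ with the equivalence
  \[
    \THH(k; k \otimes_k L) \to \THH(k; A \otimes_A L).
  \]
  For the target, put $B = A^{\otimes_k p}$. The twisted power of
  $L \otimes_k A$ is $L^{\otimes_k p} \otimes_k B_\sigma$. The same
  argument in $k$-modules identifies $W(k;L) \to W(A;L \otimes_k A)$
  with
  \[
    L^{\otimes_k p} \to B_\sigma \otimes_B L^{\otimes_k p},
    \qquad x \mapsto 1 \otimes x.
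  \]
  This is an equivalence because $B_\sigma$ is a free right $B$-module
  on $1$.

  It therefore suffices to treat $D_{k,L}$. This is a transformation
  of exact functors of the $k$-module $L$ by Lemma~\ref{lem:exact}, and
  it is an equivalence for $L=k$ by Lemma~\ref{lem:unit}. Hence it is
  an equivalence for all perfect $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The actions and the map are given by Proposition~\ref{prop:action}
  and Definition~\ref{def:diagonal}. Suppose that $A$ is smooth and $M$
  is perfect over $k$. The exact functor $M \otimes_A (-)$ on bimodules
  sends $A$ to $M$ and $A \otimes_k A$ to $M \otimes_k A$. So $M$ lies
  in the thick subcategory generated by $M \otimes_k A$. The bimodules
  on which $D$ is an equivalence form a thick subcategory by
  Lemma~\ref{lem:exact}, and it contains $M \otimes_k A$ by
  Proposition~\ref{prop:extended}.
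\end{proof}

\begin{rmk}
  This section uses only that $D$ is natural in pairs and is an
  equivalence at $(k,k)$. It applies equally to the map constructed in
  \cite{lawson}, so no comparison of the two maps is needed, and we do
  not make one.
\end{rmk}

\section{Spectral sequences}
\label{sec:ss}

Let $k = H\mb F$. The derived category of $\mb F$ is equivalent to
$\LMod_k$ as a monoidal $\infty$-category \cite[7.1.2.13]{ha}. This
takes Hochschild complexes to $\THH^k$, homologically smooth algebras
to smooth ones, and complexes with finite-dimensional homology to
perfect modules.

\begin{proof}[Proof of Theorem~\ref{thm:homological}]
  By Proposition~\ref{prop:action}, the Tate spectral sequence for
  $W(A;M)$ has the stated $E_2$-term. Since $A$ is smooth, any
  $P \otimes_A Q$ lies in the thick subcategory of $k$-modules
  generated by $P \otimes_k Q$, and $\THH^k(A;P)$ lies in the one
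  generated by $P$. Hence $W(A;M)$ is perfect over $k$. The spectral
  sequence thus has finitely many nonzero rows, and converges strongly
  to $\pi_* W(A;M)^{tC_p}$.

  By Theorem~\ref{thm:main}, this is the homotopy of
  $k^{tC_p} \otimes_{\THH(k)} \THH(A;M)$. The Frobenius takes $u$ to a
  unit of $\pi_*\THH(k)^{tC_p}$ (\cite{hm}; see also
  \cite[IV.4.13]{ns}), so $\varphi(u)$ is a unit of
  $\pi_* k^{tC_p} = \tH^{-*}(C_p;\mb F)$. This ring is then a module
  over the graded field $\mb F[u^{\pm 1}]$, and is therefore flat over
  $\mb F[u]$. The K\"unneth spectral sequence collapses and gives the
  stated abutment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsionfree}]
  The $\THH(k)$-module $\THH(A;M)$ lies in the thick subcategory
  generated by $\THH(A;M \otimes_k A) \simeq \THH(k;M)$, so it is
  perfect. Its homotopy is a finitely generated graded $\mb F[u]$-module
  without $u$-torsion, and is therefore free. The base-change
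  equivalence
  \[
    k \otimes_{\THH(k)} \THH(A;M) \simeq \THH^k(A;M)
  \]
  of \cite[\S5]{mm}, which holds in each simplicial degree, shows that
  a homogeneous basis reduces modulo $u$ to a basis of
  $\HH^{\mb F}_*(A;M)$. Choosing one identifies the abutment in
  Theorem~\ref{thm:homological} with
  $\tH^*(C_p;\mb F) \otimes_{\mb F} \HH^{\mb F}_*(A;M)$.

  The spectral sequence is one of modules over $\tH^*(C_p;\mb F)$. For
  $p=2$ this ring is $\mb F[x^{\pm 1}]$ with $x$ of degree one. For odd
  $p$ it is $\mb F[x^{\pm 1}]\{1,v\}$ with $x$ of degree two and $v$ of
  degree one. Multiplication by $x$ is an automorphism of the spectral
  sequence, and setting $x=1$ gives the ungraded and $\mb Z/2$-graded
  spectral sequences respectively.
\end{proof}

\end{document}
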